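\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\HS{{\mathtt{HS}}}
\def\op{{\mathtt{op}}}
\def\TT{{\mathbb T}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Sp{{\mathbb S}^2}
\def\Gh{{\widehat{G}}}
\def\SU{{\rm SU(2)}}
\def\eps{\varepsilon}
\def\jp#1{{\langle{#1}\rangle}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fp{{\mathfrak p}}
\def\fz{{\mathfrak z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Fourier restriction, Hardy-Littlewood criteria and multipliers]
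{Fourier restriction, Hardy-Littlewood criteria, and the characterisation of $L^p$-$L^q$ Fourier multipliers on compact homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Fourier restriction problem on the group $\SU$ up to endpoints: for all $p$ and $r$ we find the exact exponent in the $L^p\to S^r$ norm of a single matrix Fourier coefficient. The critical index is $10/3$, and not the index $3$ of Stein's conjecture on the Lie algebra. As a consequence, the Hardy-Littlewood majorant property with central majorants holds in $L^q(\SU)$ for every $q>10/3$ and fails for $2<q<10/3$. On a compact homogeneous manifold $G/K$ we give a necessary and sufficient condition for a Fourier multiplier to be bounded from $L^p$ to $L^q$, for any $1<q<\infty$ and $p$ close to $1$. The condition is valid precisely when the isotropy algebra acts irreducibly. Its diagonal version, the analogue of the Heo-Nazarov-Seeger theorem, is shown to be false on every compact simple Lie group of rank at least two. We also prove on every $G/K$ the Hardy-Littlewood criterion for monotone coefficients conjectured by Akylzhanov, Nursultanov and Ruzhansky, with the dual ordered by eigenvalues, in the optimal range of $p$.
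\end{abstract}

\maketitle

\section{Introduction}

Two of the oldest questions about Fourier series are how large the coefficients of an $L^p$ function can be, and which sequences are multipliers from $L^p$ to $L^q$. On the circle the classical answers are mostly one-sided. The purpose of this paper is to show that in the noncommutative setting both questions have exact answers in a range of indices.

Hardy and Littlewood \cite{HL27} proved that $\sum_m(1+|m|)^{p-2}|\widehat f(m)|^p\le C\|f\|_{L^p(\TT)}^p$ for $1<p\le2$, and that the inequality can be reversed for monotone coefficients. Akylzhanov, Nursultanov and Ruzhansky \cite{ANR} extended it to a compact homogeneous manifold $G/K$ of dimension $n$ in the form
\begin{equation}\label{EQ:ANR}
\sum_{\pi\in\Gh_0}d_\pi k_\pi\jp\pi^{n(p-2)}\Big(\frac{\|\widehat f(\pi)\|_{\HS}}{\sqrt{k_\pi}}\Big)^p\le C\|f\|^p_{L^p(G/K)},\qquad 1<p\le 2.
\end{equation}
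The notation is recalled in Section \ref{SEC:notation}. They also found a sufficient condition of H\"ormander type for $L^p$-$L^q$ multipliers. Finally, they reversed \eqref{EQ:ANR} on $\SU$ under monotonicity and non-oscillation assumptions, and conjectured an analogous criterion on all compact Lie groups and homogeneous manifolds.

Inequality \eqref{EQ:ANR} says that the normalised coefficients decay like $\jp\pi^{-n/p'}$ on average. On the circle no rate of decay holds for individual coefficients. On $\SU$ one may ask for which $p$ and $r$ every coefficient obeys this rate in the normalised Schatten norm:
\begin{equation}\label{EQ:restr}
\Big(\frac1{2l+1}\Tr|\widehat f(l)|^r\Big)^{1/r}\le C\,(2l+1)^{-3/p'}\|f\|_{L^p(\SU)},\qquad l\in\tfrac12\NN_0 .
\end{equation}
This is the Fourier restriction problem for the group, with irreducible representations in the role of spheres. Our results are the following.

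\begin{itemize}
\item {\em Fourier restriction}: Inequality \eqref{EQ:restr} holds if $p<\frac{10}7$ and $r<\frac{p'}2$. It fails if $p>\frac{10}7$ or $r>\frac{p'}2$. For all other $p$ and $r$ we also find the correct power of $2l+1$ (Theorem \ref{THM:restr}). The range suggested by Stein's conjecture in $\RR^3$, namely $p<\frac32$, is therefore wrong on the group.

\item {\em Majorant problem}: If $g$ is central on $\SU$ and $|\widehat f(l)|\le\widehat g(l)$ for all $l$, then $\|f\|_q\le C_q\|g\|_q$ for every $\frac{10}3<q<\infty$. This is false for $2<q<\frac{10}3$. For $q>\frac{10}3$ it gives a necessary and sufficient size condition for $L^q$-integrability, with no monotonicity assumption (Theorem \ref{THM:major}). On the circle the majorant property of \cite{HL35} holds only for even integers $q$, see \cite{Bac}.

\item {\em $L^p$-$L^q$ Fourier multipliers}: Let $n\ge2$, and let the Lie algebra of $K$ act irreducibly on the tangent space of $G/K$. Then for any $1<q<\infty$ and all $p>1$ close enough to $1$, a Fourier multiplier maps $L^p$ to $L^q$ if and only if its kernel lies in the Besov space $B^{-n/p'}_{q,\infty}$. On every other compact homogeneous manifold of dimension $n\ge2$ this characterisation fails for all $p$ and $q$ (Theorem \ref{THM:mult}).

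\item {\em The diagonal}: On compact simple Lie groups of rank at least two the same characterisation of central multipliers fails whenever $p=q$ (Theorem \ref{THM:diag}).

\item {\em Hardy-Littlewood criterion}: For scalar coefficients that decrease with the eigenvalue, the two sides of \eqref{EQ:ANR} are comparable on every $G/K$ exactly when $p>\frac{2n}{n+1}$ (Theorem \ref{THM:HL}). This proves the conjecture of \cite{ANR} for this ordering, and no non-oscillation condition is needed.
\end{itemize}

Let us place these results among earlier ones. The case $r=2$ of \eqref{EQ:restr} is Sogge's estimate \cite{Sog86} for spherical harmonics on $\mathbb S^3$, and requires $p\le\frac43$. For $L^2$-based estimates in higher rank see Marshall \cite{Mar} and Harris, Hou and Huang \cite{HHH}. To get beyond this range we use Lee's variable coefficient version \cite{Lee} of Tao's bilinear theorem \cite{Tao03}. We follow the scheme of Tao, Vargas and Vega \cite{TVV}, which Blair and Sogge \cite{BS} applied to eigenfunctions, and we adapt Tao's $\eps$-removal argument \cite{Tao99}. The new points are that the pieces in this scheme are low rank blocks of the matrix, and that the resulting index is optimal.

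The index $10/3$ is known as an obstruction for specially constructed metrics and phases \cite{MS,BG}. Here it occurs on the round sphere, because there are matrices of norm one whose matrix coefficients concentrate near a single conjugacy class. In $\RR^3$, by contrast, the restriction estimate for all $p<\frac32$ follows by \cite{Tao99} from the Bochner-Riesz theorem announced in \cite{OAI}. We do not use that result.

Radial multipliers on $\RR^n$, $n\ge4$, were characterised by the size of their kernels by Heo, Nazarov and Seeger \cite{HNS}, for $p$ close to $1$ and including $p=q$. This followed work of Garrig\'os and Seeger \cite{GS}. Denson \cite{Den} obtained a version on spheres and other symmetric spaces of rank one. The use of an $L^2$ restriction estimate to describe $L^p$-$L^2$ multipliers is familiar from the radial theory. Theorem \ref{THM:mult} allows any rank and matrix-valued symbols, and identifies the class of manifolds on which such a description exists. Theorem \ref{THM:diag} shows that the diagonal theorem of \cite{HNS} does not extend to groups of higher rank.

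Two matters are left open. We do not decide \eqref{EQ:restr} on the boundary of its range, and we do not find the largest range of $p$ in Theorem \ref{THM:mult}.

Section \ref{SEC:main} contains the notation and the results on Fourier coefficients. Section \ref{SEC:mult} deals with multipliers. The remaining proofs are in Section \ref{SEC:proofs}. Appendix \ref{APP:bil} states the two restriction theorems that we quote, and Appendix \ref{APP:int} records three interpolation inequalities.

We write $x\lesssim y$ if $x\le Cy$, with $C$ depending only on the manifold and on fixed parameters such as $p$, $q$ and $\eps$. The notation $x\cong y$ means $x\lesssim y\lesssim x$.

\section{Main results}\label{SEC:main}

\subsection{Notation and the Hardy-Littlewood criterion}\label{SEC:notation}

Let $G$ be a compact connected Lie group with a bi-invariant metric, and $K$ a closed subgroup with identity component $K^0$. Let $\fg=\fk\oplus\fp$ be the orthogonal decomposition of the Lie algebra. We put $n=\dim G/K$ and $o=eK$. Invariant measures have mass one, and functions on $G/K$ are regarded as right $K$-invariant functions on $G$.

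For an irreducible unitary representation $\pi$ of dimension $d_\pi$, let $E_\pi$ be the projection onto its $K$-fixed vectors and $k_\pi$ the rank of $E_\pi$. Let $\Gh_0$ be the set of $\pi$ with $k_\pi>0$. For $f$ on $G/K$ we have
$$
\widehat f(\pi)=\int_Gf(g)\pi(g)^*dg=E_\pi\widehat f(\pi),\qquad
f=\sum_{\pi\in\Gh_0}d_\pi\Tr(\widehat f(\pi)\pi),
$$
and $\|f\|_2^2=\sum d_\pi\|\widehat f(\pi)\|_{\HS}^2$. The eigenvalue of $\Lambda=(1-\Delta)^{1/2}$ belonging to $\pi$ is denoted by $\jp\pi$. H\"ormander's form of the Weyl law \cite{Hor} reads
\begin{equation}\label{EQ:Weyl}
\sum_{\jp\pi\le L}d_\pi k_\pi=cL^n+O(L^{n-1}).
\end{equation}

Fix $0\le\varphi\in C_c^\infty(\frac12,2)$ with $\sum_{j\ge0}\varphi(2^{-j}t)=1$ for $t\ge1$. Put $P_j=\varphi(2^{-j}\Lambda)$ and $\widetilde P_j=P_{j-1}+P_j+P_{j+1}$. The kernels of $P_j$, of $\sum_{i\le j}P_i$ and of $(2^{-2j}\Delta)^mP_j$, for fixed $m$, are
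\begin{equation}\label{EQ:kernel}
O_N\big(2^{jn}(1+2^j\dist(x,y))^{-N}\big)\quad\text{for every }N,
\end{equation}
see \cite[Section 4.3]{Sog17}. In particular $\|P_j\|_{L^u\to L^r}\lesssim2^{jn(1/u-1/r)}$ for $1\le u\le r\le\infty$.

We call a non-negative sequence $(a_\pi)_{\pi\in\Gh_0}$ {\em monotone} if $a_\pi\ge a_{\pi'}$ whenever $\jp\pi<\jp{\pi'}$.

\begin{thm}[Hardy-Littlewood criterion]\label{THM:HL}
Let $f$ be a distribution on $G/K$ with $\widehat f(\pi)=a_\pi E_\pi$. Assume one of the following:
\begin{enumerate}
\item $(a_\pi)$ is monotone and $\frac{2n}{n+1}<p<\infty$;
\item $K=\{e\}$, $(d_\pi a_\pi)$ is monotone and $\frac{2n}{n+1}<p\le2$.
\end{enumerate}
Then
\begin{equation}\label{EQ:HL}
\|f\|_p^p\cong\sum_{\pi\in\Gh_0}d_\pi k_\pi\jp\pi^{n(p-2)}a_\pi^p,
\end{equation}
and $f\in L^p$ if and only if the sum is finite. On every $G/K$, the equivalence \eqref{EQ:HL} for monotone $(a_\pi)$ fails if $1<p\le\frac{2n}{n+1}$.
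\end{thm}

Condition (2) uses the normalisation proposed for groups in \cite{ANR}. On $\SU$ we have $\frac{2n}{n+1}=\frac32$, and we recover the criterion of that paper without its non-oscillation hypothesis.

\subsection{Fourier restriction on $\SU$}

Let $G=\SU$ and $K=\{e\}$, with the metric of the unit sphere $\mathbb S^3$. The representation $T^l$, $l\in\frac12\NN_0$, has dimension $d_l=2l+1=\jp{T^l}$ and character $\chi_l$. For a $d\times d$ matrix $B$ we use the normalised trace and Schatten norms
$$
\tr B=d^{-1}\Tr B,\qquad \|B\|_{(s)}=(\tr|B|^s)^{1/s},\qquad\|B\|_{(\infty)}=\|B\|_{\op}.
$$
These norms increase with $s$ and form a complex interpolation scale. Define
$$
N_l(q,s)=\sup\big\{\|\Tr(BT^l)\|_{L^q(\SU)}:\ \|B\|_{(s)}\le1\big\}.
$$
By duality, $N_l(p',r')/d_l$ is the best constant $C$ in $\|\widehat f(l)\|_{(r)}\le C\|f\|_p$. Thus \eqref{EQ:restr} is the statement $N_l(q,s)\lesssim d_l^{1-3/q}$ for $q=p'$ and $s=r'$.

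\begin{thm}[Restriction theorem]\label{THM:restr}
For $1\le q,s\le\infty$ put
$$
\gamma(q,s)=\max\Big\{1-\frac3q,\ \ \frac1s-\frac1q,\ \ \frac14-\frac1{2q},\ \ \frac1s-\frac12,\ \ 0\Big\}.
$$
Then for every $\eps>0$,
\begin{equation}\label{EQ:gamma}
d_l^{\gamma(q,s)}\lesssim N_l(q,s)\lesssim d_l^{\gamma(q,s)+\eps}.
\end{equation}
If $q>\frac{10}3$ and $\frac1s<1-\frac2q$, then $N_l(q,s)\cong d_l^{1-3/q}$.
\end{thm}

The first three expressions in $\gamma$ agree at $(q,s)=(\frac{10}3,\frac52)$. The upper bound at this point is the main step of the proof.

\subsection{Integrability criterion without monotonicity}

For large $q$ we can now say exactly which bounds on the size of the coefficients force a function into $L^q$.

\begin{thm}[Majorant theorem]\label{THM:major}
Let $\frac{10}3<q<\infty$ and $0\le\frac1s<1-\frac2q$. Let $(a_l)$ be a bounded non-negative sequence and $f_a=\sum_ld_la_l\chi_l$. Then
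\begin{equation}\label{EQ:major}
\sup_f\|f\|_q^q\ \cong\ \|f_a\|_q^q\ \cong\ \sum_{j\ge0}2^{-3j}\Big(\sum_{2^j\le d_l<2^{j+1}}d_l^2a_l\Big)^q,
\end{equation}
where the supremum is over all distributions $f$ on $\SU$ with $\|\widehat f(l)\|_{(s)}\le a_l$ for every $l$.

If $2<q<\frac{10}3$, there are $(a_l)$ and $f$ with $\|\widehat f(l)\|_{\op}\le a_l$ such that $f_a\in L^q$ and $f\notin L^q$.
\end{thm}

\begin{proof}
Denote the inner sum in \eqref{EQ:major} by $b_j$, and let $f_j$ be the corresponding block of the Fourier series of $f$. By Theorem \ref{THM:restr} and the triangle inequality, $\|f_j\|_u\lesssim2^{-3j/u}b_j$ for all $u$ close to $q$. Lemma \ref{LEM:int}(a) gives $\|f\|_q^q\lesssim\sum2^{-3j}b_j^q$. Since $a_l\ge0$, we have $b_j\le P_jf_a(e)+P_{j+1}f_a(e)$. Hence $\sum2^{-3j}b_j^q\lesssim\|f_a\|_q^q$ by Lemma \ref{LEM:int}(b) with $r=\infty$. As $f_a$ itself is admissible in the supremum, \eqref{EQ:major} follows.

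Let $2<q<\frac{10}3$. The formula $\chi_l=\sin(d_lt)/\sin t$, where $t$ is the distance to $e$, gives $\|\chi_l\|_q\lesssim d_l^{\eps+\max(0,1-3/q)}$. For small $\eps$ this exponent is less than $\frac14-\frac1{2q}$. By Theorem \ref{THM:restr} there are $\delta>0$ and matrices $B_l$ with $\|B_l\|_{\op}\le1$ and $\|\Tr(B_lT^l)\|_q\gtrsim d_l^\delta\|\chi_l\|_q$. Put $a_l=(j^2d_l\|\chi_l\|_q)^{-1}$ if $d_l=2^j$ with $j\ge1$, put $a_l=0$ otherwise, and let $\widehat f(l)=a_lB_l$. Then $f_a\in L^q$, whereas $\|P_jf\|_q\gtrsim j^{-2}2^{j\delta}$.
\end{proof}

\section{$L^p$-$L^q$ boundedness of Fourier multipliers}\label{SEC:mult}

A Fourier multiplier on $G/K$ is an operator $A$ given by $\widehat{Af}(\pi)=\sigma_A(\pi)\widehat f(\pi)$, where the matrices $\sigma_A(\pi)=E_\pi\sigma_A(\pi)E_\pi$ grow at most polynomially. Equivalently $Af=f*h_A$, where the kernel $h_A$ is the bi-$K$-invariant distribution with $\widehat{h_A}=\sigma_A$. We ask when
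\begin{equation}\label{EQ:char}
\|A\|_{L^p\to L^q}\cong\sup_{j\ge0}2^{-jn/p'}\|P_jh_A\|_q\qquad\text{for all Fourier multipliers }A.
\end{equation}
The right-hand side is the norm of $h_A$ in $B^{-n/p'}_{q,\infty}$. The inequality $\gtrsim$ always holds, because $P_jh_A=A(P_j\delta_o)$ and $\|P_j\delta_o\|_p\lesssim2^{jn/p'}$.

\begin{thm}\label{THM:mult}
Let $n=\dim G/K\ge2$. The following are equivalent.
\begin{enumerate}
\item The representation of $\fk$ on the real vector space $\fp$ is irreducible.
\item There is $\kappa\ge1$ such that \eqref{EQ:char} holds for all $1<p,q<\infty$ with $p'>\kappa\max(q,q')$.
\item \eqref{EQ:char} holds for at least one pair $1<p,q<\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
The manifolds in (1) were classified by Wolf \cite{Wolf}. They include the irreducible symmetric spaces of compact type and several infinite families of non-symmetric spaces. In particular, a compact simple Lie group $H=(H\times H)/{\rm diag}\,H$ satisfies (1), and its Fourier multipliers in this presentation are the central ones. In the range of (2), a multiplier is bounded as soon as it is bounded on $K$-invariant functions. For $q=2$ the characterisation reads
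$$
\|A\|^2_{L^p\to L^2}\cong\sup_{j\ge0}2^{-2jn/p'}\sum_{2^j\le\jp\pi<2^{j+1}}d_\pi\|\sigma_A(\pi)\|_{\HS}^2 .
$$
\end{rem}

Let $N$ be the normaliser of $\fk$ in $G$. Under (1), no non-zero vector of $\fp$ is fixed by $\fk$, so $N$ has Lie algebra $\fk$. The following estimate is proved in Section \ref{SEC:decay}.

\begin{prop}\label{PROP:decay}
If $n\ge2$ and $\fk$ acts irreducibly on $\fp$, there is $\delta>0$ such that
$$
\|E_\pi\pi(g)E_\pi\|_{\op}\lesssim\big(1+\jp\pi\dist(g,N)\big)^{-\delta},\qquad g\in G,\ \pi\in\Gh_0 .
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{THM:mult}]
$(1)\Rightarrow(2)$. Fix $\kappa>\max(1,n/\delta)$. Since $N$ has codimension $n$, the function $w_\pi(g)=\|E_\pi\pi(g)E_\pi\|_{\op}$ satisfies $\|w_\pi\|_\kappa\lesssim\jp\pi^{-n/\kappa}$. Let $p_0'=2\kappa$. For $f$ on $G/K$, Young's inequality gives
$$
\|\widehat f(\pi)\widehat f(\pi)^*\|_{\op}\le\iint|f(g)||f(g')|w_\pi(g^{-1}g')\,dg\,dg'\lesssim\jp\pi^{-2n/p_0'}\|f\|_{p_0}^2 .
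$$
We claim that, for bi-$K$-invariant $h$,
\begin{equation}\label{EQ:bilinear}
\|\widetilde P_jf*h\|_q\lesssim2^{-jn/r'}\|f\|_r\|h\|_q,\qquad r'=\kappa\max(q,q').
\end{equation}
For $q=2$ and $r=p_0$ this follows from Plancherel's identity and $\|\widehat h\widehat f\|_{\HS}\le\|\widehat h\|_{\HS}\|\widehat f\|_{\op}$. For $q\in\{1,\infty\}$ and $r=1$ it is Minkowski's inequality. Bilinear complex interpolation gives the other cases.

Suppose that the right-hand side of \eqref{EQ:char} is at most $1$. Applying \eqref{EQ:bilinear} to $P_jf$ and $h=\widetilde P_jh_A$, we get
$$
\|AP_jf\|_q\lesssim2^{jn(1/r-1/p)}\|P_jf\|_r .
$$
Here $p<r\le\min(q,q')$. So parts (c) and (b) of Lemma \ref{LEM:int} give $\|Af\|_q^p\lesssim\sum_j\|AP_jf\|_q^p\lesssim\|f\|_p^p$.

The implication $(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Suppose that $\fp=\fp_1\oplus\fp_2$ is an orthogonal sum of non-zero $K^0$-invariant subspaces, and let $m=\dim\fp_2$. Choose non-zero radial $\eta_i\in C_c^\infty(\fp_i)$ with $\widehat{\eta_i}\ge0$. For $R\ge1$ put $u(x)=\eta_1(x_1)\eta_2(x_2/R)$, and let $v$ be the average of $u$ over the finite group $K/K^0$. For $\lambda$ large compared with $R$, define functions supported near $o$ by
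$$
f(\exp x\cdot o)=u(\lambda x),\qquad v_\lambda(\exp x\cdot o)=\lambda^nv(\lambda x),\qquad h_A=(-\lambda^{-2}\Delta)^nv_\lambda .
$$
Both $v_\lambda$ and $h_A$ have $L^q$ norm $O(\lambda^{n/q'}R^{m/q})$. By \eqref{EQ:kernel} we have $\|P_jh_A\|_q\lesssim\min(1,2^j/\lambda)^{2n}\lambda^{n/q'}R^{m/q}$. So the right-hand side of \eqref{EQ:char} is $O(\lambda^{n(1/p-1/q)}R^{m/q})$.

For $x,y$ in a bounded subset of $\fp$,
$$
\exp(-y/\lambda)\exp(x/\lambda)\cdot o=\exp\big((x-y)/\lambda+O(\lambda^{-2})\big)\cdot o .
$$
Hence, as $\lambda\to\infty$ with $R$ fixed, $\lambda^n\langle Af,f\rangle$ tends to a fixed positive multiple of
$$
\int_{\fp}|\xi|^{2n}\,\widehat v\,\widehat u^{\,2}\,d\xi\ \gtrsim\ \int_{\fp}|\xi|^{2n}\,\widehat u^{\,3}\,d\xi\ \gtrsim\ R^{2m}.
$$
Dividing by $\|f\|_p\|f\|_{q'}$, we obtain $\|A\|_{L^p\to L^q}\gtrsim\lambda^{n(1/p-1/q)}R^{m/q+m/p'}$. Since $R$ is arbitrary, \eqref{EQ:char} fails.
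\end{proof}

\begin{thm}\label{THM:diag}
Let $H$ be a compact connected simple Lie group of rank at least $2$. For central multipliers on $H$, the equivalence \eqref{EQ:char} fails whenever $1<p=q<\infty$.
\end{thm}

\begin{proof}
Let $n=\dim H$. There is a conjugacy class $C$ whose dimension $a$ satisfies $0<2a\le n$. Indeed, in the types $A_l$, $B_l$, $C_l$, $D_l$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$ there are elements whose centralisers have the Lie algebras
\begin{gather*}
\mathfrak u(l),\quad\mathfrak{so}(2l),\quad\mathfrak{sp}(1)\oplus\mathfrak{sp}(l-1),\quad\mathfrak u(l),\\
\mathfrak{so}(10)\oplus\RR,\quad\mathfrak e_6\oplus\RR,\quad\mathfrak e_7\oplus\mathfrak{su}(2),\quad\mathfrak{so}(9),\quad\mathfrak{su}(3),
\end{gather*}
respectively. The first eight are fixed algebras of inner involutions, and the last is that of an element of order three. Each has dimension at least $n/2$.

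Let $\fz_x$ be the centraliser of $x\in C$ in the Lie algebra, so that $T_xC=x\fz_x^\perp$. The class $C$ is a normal homogeneous space, so any $y\in C\setminus\{x\}$ has the form $e^Xxe^{-X}$ with $0\ne X\in\fz_x^\perp$. Then $X=\Ad(e^X)X$ also lies in $\fz_y^\perp$, and $(xX,yX)$ is in the kernel of the differential of $(x,y)\mapsto xy^{-1}$. Consequently the compact semialgebraic set $Y=CC^{-1}$ has dimension at most $2a-1$. Its $t$-neighbourhood therefore has measure $O(t^{n-2a+1})$.

Let $\mu$ and $\check\mu$ be the invariant probability measures on $C$ and $C^{-1}$, and put $\nu=\mu*\check\mu$. By \eqref{EQ:kernel}, $P_j\mu$ and $P_j\check\mu$ have $L^p$ norm $O(2^{j(n-a)/p'})$. If \eqref{EQ:char} held with $p=q$, applying it to the kernel $P_j\check\mu$ would give
$$
\|P_j\nu\|_p=\|\widetilde P_j\mu*P_j\check\mu\|_p\lesssim2^{j(n-2a)/p'} .
$$
Then $\nu_j=\sum_{i\le j}P_i\nu$ would satisfy $\|\nu_j\|_p\lesssim(j+1)2^{j(n-2a)/p'}$. But $\int\nu_j=1$, and by \eqref{EQ:kernel} at least half of this integral comes from an $O(2^{-j})$-neighbourhood of $Y$. H\"older's inequality yields $\|\nu_j\|_p\gtrsim2^{j(n-2a+1)/p'}$, a contradiction.
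\end{proof}

\section{Proofs}\label{SEC:proofs}

We first prove Theorem \ref{THM:restr}, in three parts. Theorem \ref{THM:HL} and Proposition \ref{PROP:decay} follow.

In Sections \ref{SEC:lower}--\ref{SEC:eps} we identify $\SU$ with the unit quaternions $x=x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k$. Its Lie algebra is the space $\RR^3$ of imaginary quaternions, and the unit sphere $\Sp\subset\RR^3$ carries its probability measure. We fix $l$, which may be assumed large, and write
$$
\pi=T^l,\qquad k=2l,\qquad\lambda=2l+1,\qquad F_B(x)=\Tr(B\pi(x)).
$$
Then
\begin{equation}\label{EQ:trivial}
\|F_B\|_2=\|B\|_{(2)},\qquad\|F_B\|_\infty\le\lambda\|B\|_{(1)}.
\end{equation}
For $\theta\in\Sp$ let $v_\theta$ be a unit vector with $\pi(e^{t\theta})v_\theta=e^{ikt}v_\theta$. Since $\pi$ is the $k$-th symmetric power of the defining representation,
\begin{equation}\label{EQ:coherent}
\langle\pi(x)v_\theta,v_\theta\rangle=(x_0+i\,x'\cdot\theta)^k,\qquad x'=(x_1,x_2,x_3).
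\end{equation}

\subsection{Proof of Theorem \ref{THM:restr}: lower bounds}\label{SEC:lower}

The choice $B=I$ gives $N_l\ge\|\chi_l\|_q\gtrsim\max(1,\lambda^{1-3/q})$. A matrix of rank one and operator norm one has $\|B\|_{(s)}=\lambda^{-1/s}$. The function \eqref{EQ:coherent} has $L^q$ norm $\cong\lambda^{-1/q}$, so $N_l\gtrsim\lambda^{1/s-1/q}$. If $w$ is uniformly distributed on the unit sphere of an $m$-dimensional Hilbert space, then
\begin{equation}\label{EQ:random}
\mathbb E|\langle v,w\rangle|\cong m^{-1/2}\|v\|.
\end{equation}
So $\|\langle\pi(\cdot)v,w\rangle\|_1\gtrsim\lambda^{-1/2}$ for some unit vectors $v,w$, and $N_l\gtrsim\lambda^{1/s-1/2}$.

It remains to obtain the exponent $\frac14-\frac1{2q}$, and we may assume $q\ge2$. Let $v=v_{\mathbf i}$ and $v'=v_{-\mathbf i}$. For a measurable function $b$ on $\SU$ with $|b|\le1$, define
$$
Bw=\lambda\int_{\SU}b(z)\,\langle w,\pi(z)v'\rangle\,\pi(z)v\,dz .
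$$
The Cauchy-Schwarz inequality and Schur's orthogonality relations give $\|B\|_{\op}\le1$. Moreover,
$$
F_B=\lambda\int b(z)h_z\,dz,\qquad h_z(x)=h(z^{-1}xz),\qquad h(x)=\langle\pi(x)v,v'\rangle .
$$
Up to a unimodular constant $h(x)=(x_2\pm ix_3)^k$, and $\|h\|_2=\lambda^{-1/2}$. Conjugation rotates $x'$, so every $h_z$ lies in the space $\mathcal H\subset L^2(\SU)$ of harmonic polynomials in $x'$ that are homogeneous of degree $k$. This space has dimension $2k+1$.

By \eqref{EQ:random} there is a unit vector $w\in\mathcal H$ with $\int|\langle h_z,w\rangle|\,dz\gtrsim\lambda^{-1}$. Choosing $b$ so that $b(z)\langle h_z,w\rangle=|\langle h_z,w\rangle|$, we get $\|F_B\|_2\gtrsim1$. Finally, $F_B(x)=(1-x_0^2)^{k/2}Y(x'/|x'|)$ for a function $Y$ on $\Sp$. Therefore
$$
\|F_B\|_q\cong\lambda^{-\frac1{2q}}\|Y\|_q\ge\lambda^{-\frac1{2q}}\|Y\|_2\cong\lambda^{\frac14-\frac1{2q}}\|F_B\|_2\gtrsim\lambda^{\frac14-\frac1{2q}}.
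$$

\subsection{Proof of Theorem \ref{THM:restr}: upper bounds}

We shall prove that for every $\eps>0$,
\begin{equation}\label{EQ:key}
\|F_B\|_{10/3}\lesssim\lambda^{1/10+\eps}\|B\|_{(5/2)}.
\end{equation}
This implies the upper bound in \eqref{EQ:gamma}. Indeed, \eqref{EQ:trivial} gives that bound for $q\le2$ and for $q=\infty$, and \eqref{EQ:key} gives it for $q=\frac{10}3$, $s\ge\frac52$. In the coordinates $(\frac1q,\frac1s)$, the region $q\ge2$ is the union of three convex polygons on which $\gamma$ is affine. Their vertices are $(\frac3{10},\frac25)$, $(\frac3{10},0)$ and points with $q\in\{2,\infty\}$. Interpolation therefore covers all cases.

Let $\|B\|_{(5/2)}=1$ and $F=F_B$. A quantity is called negligible if it is $O_N(\lambda^{-N})$ for every $N$.

\medskip
{\em Step 1: a reproducing formula.} Fix a non-zero smooth $\eta\ge0$ supported in a small neighbourhood of $\pi/2$. For $\psi\in C^\infty(\Sp)$ put
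$$
S_\psi f(x)=\lambda\int_{\Sp}\int e^{i\lambda t}\eta(t)\psi(\theta)f(xe^{-t\theta})\,dt\,d\theta .
$$
By Schur's lemma $\int\pi(e^{-t\theta})\,d\theta=\frac{\sin\lambda t}{\lambda\sin t}I$. Hence $S_1F=c_\lambda F$, where
$$
c_\lambda=\int e^{i\lambda t}\eta(t)\frac{\sin\lambda t}{\sin t}\,dt\longrightarrow\frac i2\int\frac{\eta(t)}{\sin t}\,dt\ne0 .
$$
By a fixed partition of unity, it suffices to estimate $S_{\psi_0}F$, where $\psi_0$ is supported in a cap of small constant radius.

Write $y^{-1}x=e^{t\theta}$, so that $t=t(x,y)$ is the distance from $x$ to $y$ and $\theta=\theta(x,y)\in\Sp$. The kernel of $S_\psi$ is
\begin{equation}\label{EQ:Skernel}
\lambda\,e^{i\lambda t(x,y)}\,\eta_1(t(x,y))\,\psi(\theta(x,y)),
\end{equation}
where $\eta_1$ is a constant multiple of $\eta/\sin^2$. We shall use the identities
\begin{equation}\label{EQ:grad}
\nabla_xt=x\theta,\qquad\nabla_yt=-y\theta=-(x\theta x^{-1})y .
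\end{equation}

\medskip
{\em Step 2: Whitney decomposition.} We say that $\psi$ is {\em adapted to} $(\omega,\phi)$ if it is supported within $O(\phi)$ of $\omega\in\Sp$ and its derivatives of order $N$ are $O_N(\phi^{-N})$. Two such functions form a {\em pair} if either their supports are at distance $\gtrsim\phi$, or $\phi\cong\lambda^{-1/2}$.

Apply to $\psi_0(\theta_1)\psi_0(\theta_2)$ a smooth Whitney partition of unity relative to the diagonal, stopped at scale $\lambda^{-1/2}$. Expand each piece in a Fourier series on a slightly larger product of two caps. The coefficients decay rapidly, so
$$
\psi_0\otimes\psi_0=\sum_\phi\sum_{\nu\in\ZZ^4}(1+|\nu|)^{-5}\sum_\tau\psi^1_{\phi,\nu,\tau}\otimes\psi^2_{\phi,\nu,\tau}.
$$
Here $\phi$ runs over dyadic numbers between $\lambda^{-1/2}$ and a small constant. The two factors form a pair adapted to $(\omega_\tau,\phi)$, uniformly in all indices, and each cap of radius $\phi$ contains $O(1)$ of the points $\omega_\tau$. Fix $\phi$ and $\nu$ and put $G_\tau=S_{\psi^1_\tau}F\cdot S_{\psi^2_\tau}F$. There are $O(\log\lambda)$ values of $\phi$, so it suffices to show that
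\begin{equation}\label{EQ:goal}
\Big\|\sum_\tau G_\tau\Big\|_{5/3}^{5/3}\lesssim\lambda^{1/3+C\eps}
\end{equation}
with an absolute constant $C$.

\medskip
{\em Step 3: orthogonality.} We claim that, up to a negligible term,
\begin{equation}\label{EQ:orth}
\Big\|\sum_\tau G_\tau\Big\|_{5/3}^{5/3}\lesssim\lambda^{C\eps}\sum_\tau\|G_\tau\|_{5/3}^{5/3}.
\end{equation}
Cover $\SU$ by boundedly overlapping balls of radius $\lambda^{-1/2}$. On the ball with centre $z$ use coordinates $x=ze^X$ and a smooth cutoff $\zeta(X)$ to its double. By \eqref{EQ:grad}, $\nabla_Xt=\omega_\tau+O(\phi)$ on the support of the kernel \eqref{EQ:Skernel}. Also $\lambda\lesssim(\lambda\phi)^2$ and $\phi^{-1}\lesssim\lambda\phi$. Hence the derivatives of order $N$ of $e^{-2i\lambda\omega_\tau\cdot X}\zeta G_\tau$ are $O_N(\lambda^2(\lambda\phi)^N)$.

It follows that $\zeta G_\tau=m_\tau(D)(\zeta G_\tau)$ up to an error that is negligible in $L^2$. Here $m_\tau$ is a smooth bump equal to $1$ on the ball of radius $\lambda^{1+\eps}\phi$ about $2\lambda\omega_\tau$ and supported in its double. These supports overlap $O(\lambda^{2\eps})$ times. So the map $(g_\tau)\mapsto\sum m_\tau(D)g_\tau$ has norm $O(\lambda^\eps)$ from $\ell^r(L^r)$ to $L^r$ for $r=1,2$, and hence for $r=\frac53$. Summing over the balls gives \eqref{EQ:orth}.

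\medskip
{\em Step 4: the bilinear estimate in a tube.} For $\omega,\omega'\in\Sp$ let
$$
\mathcal T(\omega,\omega')=\{x\in\SU:\ |x\omega x^{-1}-\omega'|\le\phi\}.
$$
We claim that for a pair $\psi^1,\psi^2$ adapted to $(\omega,\phi)$ and all $f_1,f_2\in L^2$,
\begin{equation}\label{EQ:tube}
\|S_{\psi^1}f_1\cdot S_{\psi^2}f_2\|_{L^{5/3}(\mathcal T(\omega,\omega'))}\lesssim\lambda^{1/5+\eps}\phi^{-2/5}\|f_1\|_2\|f_2\|_2 .
\end{equation}
Left and right translations rotate $\omega'$ and $\omega$ independently, so we may take $\omega=\omega'=\mathbf i$. Then $x$, and every $y$ in the support of the kernel, lie within $O(\phi)$ of the circle $\{e^{a\mathbf i}\}$. Write
$$
x=\sqrt{1-\phi^2|u|^2}\,e^{a\mathbf i}+\phi(u_1\mathbf j+u_2\mathbf k),
$$
and use coordinates $(b,v)$ for $y$ in the same way. On the support, $u,v\in\RR^2$ are bounded and $a-b$ is close to $\pi/2$. From
$$
\cos t=\sqrt{(1-\phi^2|u|^2)(1-\phi^2|v|^2)}\,\cos(a-b)+\phi^2u\cdot v
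$$
we get $t=a-b+\phi^2\Phi$, where
$$
\Phi=\frac{\frac12(|u|^2+|v|^2)\cos(a-b)-u\cdot v}{\sin(a-b)}+O(\phi^2)\quad\text{in }C^\infty .
$$
The eikonal equation $|\nabla_xt|=1$ takes the form $\partial_a\Phi=h(u,\partial_u\Phi)$, with $h(u,\xi)=-\frac12(|\xi|^2+|u|^2)+O(\phi^2)$ in $C^\infty$. Thus $\partial^2_{uv}\Phi$ and $\partial^2_{\xi\xi}h$ are close to $-I$.

The function $(\theta(x,y)-\mathbf i)/\phi$ is smooth in $(a,b,u,v,\phi)$. Therefore, with $\mu=\lambda\phi^2$,
$$
S_{\psi^i}f_i(x)=\lambda\phi^2\int e^{i\lambda(a-b)}\Big(\int_{\RR^2}e^{i\mu\Phi}\alpha_i(a,u,b,v)f_i(b,v)\,dv\Big)db,
$$
where the amplitudes $\alpha_i$ are bounded in $C^\infty$.

Suppose first that the supports of $\psi^1$ and $\psi^2$ are separated. By \eqref{EQ:grad}, the two unit covectors $d_xt$ at a given $x$ differ by $\cong\phi$. Both are close to $da$, and their transversal components are $\phi\,\partial_u\Phi$. So the two values of $\partial_u\Phi$ differ by $\cong1$. For fixed $b_1,b_2$, Theorem \ref{THM:Lee} now bounds the $L^{5/3}(da\,du)$ norm of the product of the two inner integrals by
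$$
C\mu^{-9/5+\eps}\|f_1(b_1,\cdot)\|_{L^2(dv)}\|f_2(b_2,\cdot)\|_{L^2(dv)} .
$$
If instead $\phi\cong\lambda^{-1/2}$, then $\mu\cong1$ and the same bound follows from the Cauchy-Schwarz inequality. Now $dx\cong\phi^2da\,du$ and $\int\|f_i(b,\cdot)\|_{L^2(dv)}db\lesssim\phi^{-1}\|f_i\|_2$. Since
$$
(\lambda\phi^2)^2\cdot\phi^{6/5}\cdot(\lambda\phi^2)^{-9/5}\cdot\phi^{-2}=\lambda^{1/5}\phi^{-2/5},
$$
inequality \eqref{EQ:tube} follows.

\medskip
{\em Step 5: a tube sees only a small block of $B$.} Complete $\omega$ to an orthonormal basis $\omega,\omega_1,\omega_2$ of $\RR^3$ and put $L_\omega=-d\pi(\omega_1)^2-d\pi(\omega_2)^2$. Its eigenvalues are
$$
k(k+2)-(k-2j)^2=2k+4j(k-j),\qquad0\le j\le k .
$$
Let $Q_\omega$ be the spectral projection of $L_\omega$ for the interval $[0,(\lambda^{1+\eps}\phi)^2]$. Then $\varrho:=\tr Q_\omega\lesssim\lambda^{2\eps}\phi^2$. Put $B_{\omega\omega'}=Q_\omega BQ_{\omega'}$. We claim that if $\psi$ is adapted to $(\omega,\phi)$, then
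\begin{equation}\label{EQ:block}
S_\psi F_B-S_\psi F_{B_{\omega\omega'}}\quad\text{is negligible on }\mathcal T(\omega,\omega').
\end{equation}

A left-invariant vector field $X$ sends $F_B$ to $F_{d\pi(X)B}$, and a right-invariant one sends it to $F_{B\,d\pi(X)}$. Let $x\in\mathcal T(\omega,\omega')$. Let $X$ be either left-invariant and orthogonal to $\omega$, or right-invariant and orthogonal to $\omega'$. By \eqref{EQ:grad}, $X_yt=O(\phi)$ on the support of the kernel. As in Step 3, applying $2N$ such fields to \eqref{EQ:Skernel} gives $O_N(\lambda(\lambda\phi)^{2N})$. On the other hand,
$$
B-B_{\omega\omega'}=(I-Q_\omega)B+Q_\omega B(I-Q_{\omega'})=L_\omega^NB_1+B_2L_{\omega'}^N,
$$
where $\|B_i\|_{(2)}\le(\lambda^{1+\eps}\phi)^{-2N}$. Integration by parts in $y$ shows that the difference in \eqref{EQ:block} is $O_N(\lambda^{1-2N\eps})$.

\medskip
{\em Step 6: summation.} The matrix $B_{\omega\omega'}$ has rank at most $\varrho\lambda$. By H\"older's inequality,
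$$
\|F_{B_{\omega\omega'}}\|_2=\|B_{\omega\omega'}\|_{(2)}\le\varrho^{1/10}\|B_{\omega\omega'}\|_{(5/2)}\lesssim\lambda^\eps\phi^{1/5}\|B_{\omega\omega'}\|_{(5/2)} .
$$
This cancels the power of $\phi$ in \eqref{EQ:tube}. Since $\|B_{\omega\omega'}\|_{(5/2)}\le1$, it follows from \eqref{EQ:tube} and \eqref{EQ:block} that, up to a negligible term,
$$
\int_{\mathcal T(\omega,\omega')}|G_\tau|^{5/3}\lesssim\lambda^{1/3+C\eps}\|B_{\omega\omega'}\|_{(5/2)}^{10/3}\le\lambda^{1/3+C\eps}\|B_{\omega\omega'}\|_{(5/2)}^{5/2}
$$
whenever $|\omega-\omega_\tau|\le\phi$. Integrate this over such $\omega$ and over all $\omega'\in\Sp$, and sum over $\tau$. We obtain, again up to a negligible term,
\begin{equation}\label{EQ:sum}
\sum_\tau\|G_\tau\|_{5/3}^{5/3}\lesssim\lambda^{1/3+C\eps}\phi^{-4}\iint\|B_{\omega\omega'}\|_{(5/2)}^{5/2}\,d\omega\,d\omega' .
\end{equation}
By Schur's lemma $\int Q_\omega\,d\omega=\varrho I$. So $\iint\|B_{\omega\omega'}\|_{(2)}^2=\varrho^2\|B\|_{(2)}^2$ for every matrix $B$. Also $\|B_{\omega\omega'}\|_{\op}\le\|B\|_{\op}$. By interpolation, the double integral in \eqref{EQ:sum} is at most $\varrho^2\lesssim\lambda^{4\eps}\phi^4$. Together with \eqref{EQ:orth} this proves \eqref{EQ:goal}, and hence \eqref{EQ:key}.

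\subsection{Proof of Theorem \ref{THM:restr}: removal of $\eps$}\label{SEC:eps}

Let $\|B\|_{(5/2)}\le1$, and now let $F=\tr(B\pi)$, so that $|F|\le1$. Fix $q>\frac{10}3$ and an integer $J$ with $q+\frac4J<4$. We shall show that for all small $\beta>0$,
\begin{equation}\label{EQ:level}
|\{|F|>\beta\}|\lesssim\lambda^{-3}\beta^{-q-4/J}.
\end{equation}
This gives $N_l(u,\frac52)\lesssim\lambda^{1-3/u}$ for every $u>\frac{10}3$. Interpolation with $N_l(\infty,1)\le\lambda$ and monotonicity in $s$ then give the last assertion of the theorem.

Put $R_j=\beta^{-10\cdot100^j}$. If $R_J>k$, then \eqref{EQ:level} follows from Chebyshev's inequality and \eqref{EQ:key} with a sufficiently small $\eps$. So assume $R_J\le k$.

The function $|F|$ is even. We use the distance $\rho(g,g')=\lambda\dist(g,\pm g')$ on $\SU/\{\pm1\}$, for which the character formula gives
\begin{equation}\label{EQ:chardecay}
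|\tr\pi(g^{-1}g')|\lesssim\rho(g,g')^{-1}.
\end{equation}
It suffices to show that every $1$-separated set $\mathcal E\subset\{|F|>\beta\}$ has $O(\beta^{-q-4/J})$ elements. Since $\beta$ is small and $q+4/J<4$, we may assume $\#\mathcal E\le\beta^{-4}$.

\medskip
{\em Sparse clusters.} Let $\mathcal E(g,R)$ be the set of points of $\mathcal E$ within $\rho$-distance $R$ of $g$. For each $g\in\mathcal E$ there is $0\le j<J$ with $\#\mathcal E(g,R_{j+1})\le\beta^{-4/J}\#\mathcal E(g,R_j)$. Fix a $j$ that works for at least $\#\mathcal E/J$ points, and put $R=R_j$. Among these points choose a maximal $R^{100}$-separated family $\{g_i\}$. The sets $\mathcal E_i=\mathcal E(g_i,R)$ are disjoint, and
\begin{equation}\label{EQ:sparse}
\#\mathcal E\le J\beta^{-4/J}M,\qquad M=\sum_i\#\mathcal E_i .
\end{equation}
Note that $\beta^{-10}\le R\le k^{1/100}$, and that there are at most $R$ clusters.

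\medskip
{\em Comparison with the Lie algebra.} For $b\in L^1(\Sp)$ let
$$
\Op(b)=\lambda\int_{\Sp}b(\theta)\,\langle\,\cdot\,,v_\theta\rangle v_\theta\,d\theta .
$$
Then $\|\Op(b)\|_{(r)}\le\|b\|_r$ for $r=1$ and $r=\infty$, hence for all $r$. By \eqref{EQ:coherent},
$$
\langle\pi(e^{X/k})v_\theta,v_\theta\rangle=e^{iX\cdot\theta}\big(1+O(|X|^2/k)\big),\qquad|X|^2\le k .
$$
Expanding the square of the norm, we find that
\begin{equation}\label{EQ:approx}
\|\pi(e^{X/k})-\Op(e^{iX\cdot\theta})\|_{(2)}\lesssim|X|k^{-1/2}.
\end{equation}

Fix a non-zero radial $\zeta\in C_c^\infty(\RR^3)$, supported in the unit ball, with $\widehat\zeta\ge0$. Define
$$
u_b(X)=c_RR^{-2}\zeta(X/R^2)\int_{\Sp}b(\theta)e^{-iX\cdot\theta}d\theta,\qquad U(b)=\int_{\RR^3}u_b(X)\pi(e^{X/k})\,dX .
$$
Then
$$
Vb(\theta):=\int u_b(X)e^{iX\cdot\theta}dX=c_RR^4\int_{\Sp}\widehat\zeta(R^2(\theta-\theta'))\,b(\theta')\,d\theta' .
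$$
We choose $c_R\cong1$ so that $V1=1$. Thus $V$ is an averaging operator at scale $R^{-2}$. Since $\|u_b\|_1\lesssim R^4\|b\|_1$, \eqref{EQ:approx} gives
\begin{equation}\label{EQ:U}
\|U(b)-\Op(Vb)\|_{(2)}\lesssim R^6k^{-1/2}\|b\|_1\le R^{-1}\|b\|_1 .
\end{equation}
In particular $\|U(b)\|_{(r)}\lesssim\|b\|_r$ for $r=1,2$.

By \eqref{EQ:chardecay}, for $i\ne i'$ the inner product of $\pi(g_i)U(b_i)$ and $\pi(g_{i'})U(b_{i'})$ with respect to $\tr$ is $O(R^{8-100}\|b_i\|_1\|b_{i'}\|_1)$. Therefore, for arbitrary functions $b_i$,
\begin{equation}\label{EQ:almostorth}
\Big\|\sum_i\pi(g_i)U(b_i)\Big\|_{(r)}\lesssim\Big(\sum_i\|b_i\|_r^r\Big)^{1/r}
\end{equation}
holds for $r=2$. It holds for $r=1$ by the triangle inequality, and so for $r=\frac53$ by interpolation.

\medskip
{\em Conclusion.} After changing signs if necessary, write the points of $\mathcal E_i$ as $g=g_ie^{X_g/k}$. Then $|X_g|\le R$, and within each cluster the $X_g$ are at mutual distances $\gtrsim1$. Choose unimodular $c_g$ with $c_gF(g)=|F(g)|$, and put
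$$
b_i(\theta)=\sum_{g\in\mathcal E_i}c_ge^{iX_g\cdot\theta}.
$$
By Theorem \ref{THM:Tao}, $\|b_i\|_{5/3}\lesssim(\#\mathcal E_i)^{1/q'}$. The Lipschitz constant of $b_i$ is at most $R\,\#\mathcal E_i$, so $\|Vb_i-b_i\|_\infty\lesssim R^{-1}\#\mathcal E_i$. With \eqref{EQ:approx} and \eqref{EQ:U} this yields
$$
\Big\|\sum_{g\in\mathcal E_i}c_g\pi(g)-\pi(g_i)U(b_i)\Big\|_{(2)}\lesssim R^{-1}\#\mathcal E_i .
$$
Using H\"older's inequality, \eqref{EQ:almostorth} and $q'\le\frac53$, we get
$$
\beta M\le\tr\Big(B\sum_i\sum_{g\in\mathcal E_i}c_g\pi(g)\Big)\lesssim\Big(\sum_i(\#\mathcal E_i)^{\frac5{3q'}}\Big)^{3/5}+\frac MR\le M^{1/q'}+\beta^{10}M .
$$
Hence $M\lesssim\beta^{-q}$. By \eqref{EQ:sparse} this proves \eqref{EQ:level}, and Theorem \ref{THM:restr} follows. \qed

\subsection{Proof of Theorem \ref{THM:HL}}

Call $S\subset\Gh_0$ a segment of height $\lambda$ if $\{\jp\pi<\lambda\}\subset S\subset\{\jp\pi\le\lambda\}$. Let $D_S=\sum_{\pi\in S}d_\pi\Tr(E_\pi\pi)$ be its Dirichlet kernel. We first show that
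\begin{equation}\label{EQ:Dir}
\|D_S\|_r\lesssim\lambda^{n/r'},\qquad\frac{2n}{n+1}<r\le\infty .
\end{equation}
By \eqref{EQ:Weyl} this holds for $r=2$ and $r=\infty$, so let $r<2$.

Take an even Schwartz function $\zeta$ on $\RR$ with integral $1$ and with $\widehat\zeta$ supported in $[-1,1]$. For $\lambda^{-1}\le t\lesssim1$ let $m_t$ be the convolution of $1_{[-\lambda,\lambda]}$ with $t\zeta(t\,\cdot)$. By finite speed of propagation, $m_t(\Lambda)\delta_o$ is supported within distance $t$ of $o$. Plancherel's identity and \eqref{EQ:Weyl} give
\begin{equation}\label{EQ:tail}
\int_{\dist(x,o)>t}|D_S|^2\le\|D_S-m_t(\Lambda)\delta_o\|_2^2\lesssim\sum_\pi\frac{d_\pi k_\pi}{(1+t|\jp\pi-\lambda|)^{n+1}}\lesssim\frac{\lambda^{n-1}}t .
\end{equation}
So the $L^r$ norm of $D_S$ on the shell $t<\dist(x,o)\le2t$ is $O(\lambda^{(n-1)/2}t^{n/r-(n+1)/2})$. The exponent of $t$ is negative, and the sum over dyadic $t\ge\lambda^{-1}$ is $O(\lambda^{n/r'})$. The ball of radius $\lambda^{-1}$ is handled by the $L^\infty$ bound. This proves \eqref{EQ:Dir}.

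\medskip
{\em Case} (1). Put $\alpha_j=\max\{a_\pi:\jp\pi\ge2^j\}$. By monotonicity and \eqref{EQ:Weyl}, the right-hand side of \eqref{EQ:HL} is comparable to $\Sigma=\sum_j2^{jn(p-1)}\alpha_j^p$. If $\Sigma<\infty$, then
$$
f=\sum_{j\ge0}f_j,\qquad f_j=\int_{\alpha_{j+1}}^{\alpha_j}D_{\{\pi:\,a_\pi>y\}}\,dy .
$$
The sets occurring in $f_j$ are segments of height at most $2^{j+1}$. So \eqref{EQ:Dir} gives $\|f_j\|_r\lesssim2^{jn/r'}\alpha_j$ for $r$ close to $p$, and Lemma \ref{LEM:int}(a) yields $\|f\|_p^p\lesssim\Sigma$.

Conversely, $P_0f(o)\ge\alpha_0$, and for large $j$
$$
P_jf(o)=\sum_\pi\varphi(2^{-j}\jp\pi)d_\pi k_\pi a_\pi\gtrsim2^{jn}\alpha_{j+1}.
$$
Lemma \ref{LEM:int}(b) with $r=\infty$ gives $\Sigma\lesssim\|f\|_p^p$.

\medskip
{\em Case} (2). Let $\ell$ be the rank of $G$ and $m=(n-\ell)/2$. For large $j$ there are $\cong2^{j\ell}$ representations with $2^j\le\jp\pi<2^{j+1}$. By Weyl's dimension formula they satisfy $d_\pi\lesssim2^{jm}$, and $d_\pi\cong2^{jm}$ for a fixed proportion of them. The argument of Case (1) therefore applies with $\alpha_j=2^{-jm}\max\{d_\pi a_\pi:\jp\pi\ge2^j\}$ and the level sets of $d_\pi a_\pi$, provided that \eqref{EQ:Dir} holds for
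$$
D'_S=\lambda^m\sum_{\pi\in S}\Tr\pi .
$$
The $L^2$ and $L^\infty$ bounds are clear, so we only need the final bound in \eqref{EQ:tail}.

By Weyl's character and integration formulas, the integral of $|D_S'|^2$ over $\{\dist(g,e)>t\}$ is at most $\lambda^{2m}$ times the integral of $|\sum_\xi c(\xi)e^{i\xi}|^2$ over the corresponding part of a maximal torus. Here $\xi$ runs over a translate of the weight lattice. The coefficient $c(\xi)$ is the sign of the Weyl chamber containing $\xi$ inside a ball of radius $\lambda+O(1)$, and is zero on the walls and outside that ball. Hence
$$
\sum_\xi|c(\xi+w)-c(\xi)|^2\lesssim\lambda^{\ell-1}|w|
$$
for every weight $w$. The average of $|1-e^{iw}|^2$ over weights $|w|\le C/t$ is $\gtrsim1$ at distance greater than $t$ from $e$. Plancherel's identity on the torus now gives the bound $\lambda^{2m+\ell-1}/t=\lambda^{n-1}/t$.

\medskip
{\em Sharpness.} Take $f=D_S$ with $S=\{\jp\pi\le\lambda\}$. The right-hand side of \eqref{EQ:HL} is $\cong\lambda^{n(p-1)}$. By \cite{Hor}, as $\lambda\to\infty$ the function $\lambda^{-n}D_S(\exp(x/\lambda)\cdot o)$ converges to a non-zero multiple of the Fourier transform of the unit ball of $\fp$. That function is not in $L^p(\fp)$ for $p\le\frac{2n}{n+1}$. By Fatou's lemma, $\lambda^{-n(p-1)}\|D_S\|_p^p\to\infty$. \qed

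\subsection{Decay of spherical functions}\label{SEC:decay}

The proof uses the smoothing effect of repeated convolution of analytic measures, as in Ricci and Stein \cite{RS}. We need it uniformly as the double coset $KgK$ shrinks to a point of $G/K$.

\begin{proof}[Proof of Proposition \ref{PROP:decay}]
Let $E\ge E_\pi$ be the projection onto the $K^0$-fixed vectors. It suffices to estimate the norm of $B=E\pi(g)E$. This norm does not change when $g$ is multiplied by an element of $N$, because $\pi(N)$ commutes with $E$. So we may assume that $g=\exp(tX)$, where $X\in\fp$ is a unit vector and $t=\dist(g,N)$. The set of such pairs $(t,X)$ is compact. It is therefore enough to prove the estimate, with some $\delta>0$, in a neighbourhood of each of them.

For an integer $m\ge1$ let $\Omega=(K^0)^{2m}$, and define
$$
\Psi:\Omega\to G,\qquad\Psi(k)=k_1\,gk_2g^{-1}\,k_3\,gk_4g^{-1}\cdots k_{2m-1}\,gk_{2m}g^{-1}.
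$$
For a unit vector $v=Ev$ put $F(x)=\langle\pi(x)v,v\rangle$. This function is right $K^0$-invariant, and
\begin{equation}\label{EQ:power}
\langle(BB^*)^mv,v\rangle=\int_\Omega F\circ\Psi\,dk .
\end{equation}
The $\fp$-component of $\Psi^{-1}d\Psi$ vanishes when $t=0$. It therefore equals $tD$, where the linear map $D:\fk^{2m}\to\fp$ is real analytic in $(t,X,k)$.

We claim that for each of our pairs $(t,X)$ there are $m$ and $k\in\Omega$ for which $D$ is onto. First let $t=0$, and put $l_i=k_1\cdots k_i$. For small $t$,
$$
\Psi=\exp\Big(t\sum_i(-1)^{i-1}\Ad(l_i)X+O(t^2)\Big)l_{2m}.
$$
So at $t=0$ the range of $D$ is $\Ad(l_{2m})^{-1}\sum_i\Ad(l_i)[\fk,X]$. The space $[\fk,X]$ is non-zero, and by irreducibility its $K^0$-translates span $\fp$. Since the $l_i$ are arbitrary, the claim holds in this case.

Now let $t>0$, so that $\Ad(g)\fk\ne\fk$. By irreducibility, $\fk$ is a maximal subalgebra of $\fg$. The subgroup generated by $K^0$ and $gK^0g^{-1}$ is path-connected, hence a Lie subgroup, and so it equals $G$. By maximality again, the ideal generated by $\fk$ is $\fg$, so $\fg=\sum_i\Ad(x_i)\fk$ for finitely many $x_i\in G$. Choose $m$ and $k$ so that every $x_i$ is a proper initial product $k_1gk_2g^{-1}\cdots k_{2j-1}gk_{2j}g^{-1}$ of $\Psi(k)$. Varying the next factor $k_{2j+1}$ shows that the range of $d\Psi\,\Psi^{-1}$ contains $\Ad(x_i)\fk$. So $d\Psi$ is onto, and the claim follows.

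Fix such an $m$. The function $J=\det(DD^*)$ is analytic and not identically zero on the connected compact manifold $\Omega$. At each point some derivative of $J$ is non-zero, and this persists for nearby $(t,X)$. The van der Corput sublevel set estimate then gives $c>0$ such that
$$
|\{k\in\Omega:\ J\le y\}|\lesssim y^c,\qquad y>0,
$$
uniformly for those $(t,X)$.

We may assume that $t\jp\pi$ is large. Let $X_i$ be an orthonormal basis of $\fg$, acting by right-invariant vector fields, and put $F_i=X_iF$. These functions are right $K^0$-invariant, $|F_i|\le\jp\pi$, and
$$
F=-(\jp\pi^2-1)^{-1}\sum_iX_iF_i .
$$
On $\{J>0\}$ we have $(X_iF_i)\circ\Psi=t^{-1}Z_i(F_i\circ\Psi)$, where
$$
Z_i=D^*(DD^*)^{-1}\,{\rm pr}_{\fp}\Ad(\Psi^{-1})X_i .
$$
The coefficients of the vector field $Z_i$ are $O(J^{-1})$, and their first derivatives are $O(J^{-2})$. Cut off smoothly the region $\{J\lesssim y\}$ and integrate by parts on the rest. This gives
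$$
\Big|\int_\Omega F\circ\Psi\,dk\Big|\lesssim y^c+y^{-2}(t\jp\pi)^{-1}.
$$
Take $y=(t\jp\pi)^{-1/(2+c)}$. By \eqref{EQ:power}, $\|B\|_{\op}^{2m}\lesssim(t\jp\pi)^{-c/(2+c)}$.
\end{proof}

\appendix
\section{Two restriction theorems}\label{APP:bil}

The first statement is a special case of \cite[Theorem 1.1]{Lee}. See \cite{BS} for its use with rescaled distance functions.

\begin{thm}[Lee \cite{Lee}]\label{THM:Lee}
For $i=1,2$, $\mu\ge1$ and $(a,u)\in\RR\times\RR^2$ let
$$
T_ig(a,u)=\int_{\RR^2}e^{i\mu\Phi_i(a,u,v)}\alpha_i(a,u,v)g(v)\,dv,
$$
with smooth real phases and smooth amplitudes supported in a fixed compact set. Suppose that both phases solve $\partial_a\Phi_i=h(u,\partial_u\Phi_i)$, and that $\partial^2_{uv}\Phi_i$ and $\partial^2_{\xi\xi}h(u,\xi)$ are sufficiently close to $-I$. Suppose also that
$$
|\partial_u\Phi_1(a,u,v_1)-\partial_u\Phi_2(a,u,v_2)|\ge c>0
$$
whenever $(a,u,v_i)$ lies in the support of $\alpha_i$ for $i=1,2$. Then for every $\eps>0$,
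$$
\|T_1g_1\cdot T_2g_2\|_{L^{5/3}(\RR^3)}\le C_\eps\,\mu^{-9/5+\eps}\|g_1\|_2\|g_2\|_2 .
$$
For fixed $c$, the constant is uniform over phases and amplitudes in bounded subsets of $C^\infty$.
\end{thm}

\begin{thm}[Tao \cite{Tao03}]\label{THM:Tao}
If $\frac{10}3<q<\infty$, then $\|\widehat f\|_{L^{5/3}(\Sp)}\lesssim\|f\|_{L^{q'}(\RR^3)}$. Consequently, for points $X_j\in\RR^3$ at mutual distances $\gtrsim1$,
$$
\Big\|\sum_jc_je^{iX_j\cdot\theta}\Big\|_{L^{5/3}(\Sp)}\lesssim\Big(\sum_j|c_j|^{q'}\Big)^{1/q'}.
$$
\end{thm}

The second inequality is the first one applied to a sum of disjoint translates of a small radial bump.

\section{Dyadic interpolation}\label{APP:int}

The following inequalities are standard.

\begin{lem}\label{LEM:int}
On $G/K$ the following hold.
\begin{enumerate}
\item[(a)] Let $1\le p_0<p<p_1\le\infty$. If $\|f_j\|_r\le2^{-jn/r}b_j$ for $r=p_0,p_1$, then $\|\sum_jf_j\|_p^p\lesssim\sum_j2^{-jn}b_j^p$.
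\item[(b)] If $1<p<r\le\infty$, then $\sum_j2^{jn(p/r-1)}\|P_jf\|_r^p\lesssim\|f\|_p^p$.
\item[(c)] If $1\le p\le\min(q,q')$, then $\|\sum_j\widetilde P_jg_j\|_q^p\lesssim\sum_j\|g_j\|_q^p$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the $J$-method description of $L^p=(L^{p_0},L^{p_1})_{\vartheta,p}$, taken along the geometric sequence $t_j=2^{-jn(1/p_0-1/p_1)}$. See \cite[Chapters 3 and 5]{BL}.

For (b), give the integer $j\ge0$ the mass $2^{-jn}$. For $1\le u\le r$ we have $2^{jn/r}\|P_jf\|_r\lesssim2^{jn/u}\|f\|_u$. So the sublinear map $f\mapsto(2^{jn/r}\|P_jf\|_r)_j$ is of weak type $(u,u)$, and the Marcinkiewicz theorem applies.

In (c) it is enough to take $p=\min(q,q')$. The cases $q=1$ and $q=\infty$ follow from \eqref{EQ:kernel}, and $q=2$ from Plancherel's identity. Interpolation gives the rest.
\end{proof}

\end{document}
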